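# Cone points and β-numbers: the exact range of gauges and of ambient spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hyde and Villa characterised the cone points of an arbitrary subset of $\mathbb R^n$ by a square function of $L^p$ β-numbers, $1\le p<p(d)$. We determine all Orlicz gauges and all separable Banach spaces for which this characterisation holds. We also find the exact geometric condition on the space behind each of the two implications, and we weaken the hypothesis that produces cone points.

## 1. Introduction

### Definitions

Throughout, $d\ge1$, $X$ is a separable real Banach space of dimension greater than $d$, and $E\subset X$ is an arbitrary set. A *plane* is a $d$-dimensional affine subspace. On $X$, "a.e." refers to $\mathcal H^d$. The content $\mathcal H^d_\infty$ is the infimum of $\sum r_i^d$ over countable covers by balls of radii $r_i$.

A point $x\in E$ is a *cone point* if, for some $d$-dimensional subspace $V$, we have $\operatorname{dist}(y-x,V)=o(\|y-x\|)$ as $y\to x$ in $E$.

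We recall Hyde's content. Fix $B=B(x,r)$ with $x\in E$. A cover of $E\cap B$ by balls of bounded radii is *good* if, for all $z\in E\cap B$ and $0<\rho<r$, its members $B'$ that meet $E\cap B\cap B(z,\rho)$ satisfy
$$\sum r_{B'}^d\ge c_1\rho^d,\qquad \sum_{r_{B'}\le\rho}r_{B'}^d\le c_2\rho^d .$$
For $A\subset E\cap B$, let $\mathcal M(A)$ be the infimum, over good covers, of $\sum_{B'\cap A\neq\emptyset}r_{B'}^d$. The source [HV] leaves $c_1,c_2$ unspecified. We allow any $c_1>0$ and any $c_2\ge C(d)\max(1,c_1)$.

A *gauge* is an increasing homeomorphism $\Phi$ of $[0,\infty)$, not necessarily convex. Using Choquet integrals, put
$$\beta^\Phi(x,r)=\inf\Big\{\lambda>0:\ \int_{E\cap B}\Phi\Big(\frac{\operatorname{dist}(y,L)}{\lambda r}\Big)d\mathcal M(y)\le r^d\text{ for some plane }L\Big\},$$
$$J_q^\Phi(x)=\int_0^1\beta^\Phi(x,r)^q\,\frac{dr}r .$$
For $\Phi(t)=t^p$, the coefficient $\beta^\Phi$ is the $\beta_E^{d,p}$ of [HV], up to bounded factors. All our bounds are by step functions of $r$, so $J_q^\Phi$ may be read as either an upper or a lower integral.

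We also use Jones' number $\beta_\infty(x,r)=\inf_L\sup_{y\in E\cap B}\operatorname{dist}(y,L)/r$ and the *trimmed* number
$$b(x,r)=\inf\big\{t>0:\ \mathcal H^d_\infty\{y\in E\cap B:\operatorname{dist}(y,L)>tr\}\le\eta r^d\text{ for some plane }L\big\}.$$
Here $\eta$ depends only on $d$. We fix an integer $m$ with $2^m>10d+14$ and set
$$\kappa=8^{-d}/4,\qquad \eta=2^{-(m+1)d-2}\kappa .$$

### Best previous results

Bishop and Jones [BJ] characterised the cone points of planar Jordan curves by $\int_0^1\beta_\infty^2\,dr/r<\infty$. Villa [V] treated lower content regular sets in $\mathbb R^n$. The best result I know for arbitrary sets is the following.

> **Theorem (Hyde–Villa [HV]).** Let $X=\mathbb R^n$ and $\Phi(t)=t^p$ with $1\le p<p(d)$, where $p(d)=2d/(d-2)$ for $d\ge3$ and $p(1)=p(2)=\infty$. Then, up to a null set, $x\in E$ is a cone point if and only if $J_2^\Phi(x)<\infty$.

Their statement includes $p=p(d)$, but their proof does not. Theorem D below shows that this endpoint is false for $d\geq2$. Failure for $\beta_\infty$ in higher dimensions goes back to Fang (see [HV]).

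Related results have different hypotheses or conclusions:

- Azzam–Tolsa [AT] and Tolsa [T] characterise rectifiable measures in $\mathbb R^n$ using $p=2$.
- Fleschler–Tolsa–Villa [FTV] characterise tangent points of pairs of domains using other coefficients.
- Hyde [H] proves a travelling salesman theorem for lower regular subsets of Hilbert space.
- Badger–McCurdy [BM] treat curves in Banach spaces.
- Edelen–Naber–Valtorta [ENV] prove Reifenberg theorems for measures in Banach spaces. Outside Hilbert space their summability exponent is the smoothness power when $d=1$, but only $1$ when $d\ge2$.

This account is from memory, and the claims of novelty are relative to it.

### New results

For $q\geq 2$, call $\Phi$ **$(d,q)$-admissible** if one of the following holds:

- $d<q$;
- $d=q$ and $\Phi(t)\le Ce^{Ct}$ for some $C$;
- $d>q$ and $\displaystyle\int_1^\infty\Phi(t)^{1-q/d}\,\frac{dt}{t^{q+1}}<\infty$.

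**Theorem A.** *For a gauge $\Phi$, the following are equivalent.*

1. *For every $E\subset X$, the set of cone points coincides with $\{x\in E:J_2^\Phi(x)<\infty\}$ up to a null set.*
2. *$X$ is isomorphic to a Hilbert space and $\Phi$ is $(d,2)$-admissible.*

Already in $\mathbb R^n$ this goes beyond [HV] at both ends of the range. It allows $0<p<1$, and indeed arbitrarily slow growth. For $d=2$ it allows $e^t-1$, and no superexponential gauge. For $d\ge3$, a gauge equal to $t^{p(d)}(\log t)^{-\gamma}$ for large $t$ works exactly when $\gamma>d/(d-2)$.

Theorem A follows from three more precise results. Martingale type and cotype are recalled in §2.

**Theorem B.** *Let $1<s\le2$ and let $\Phi$ be any gauge. The following are equivalent.*

1. *$X$ has martingale type $s$.*
2. *For every $E$, a.e. $x\in E$ satisfying*
$$\lim_{r\to0}\beta_\infty(x,r)=0,\qquad\sum_{k\ge0}b(x,2^{-k})^s<\infty\tag{1.1}$$
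*is a cone point.*
3. *For every $E$, a.e. $x\in E$ with $J_s^\Phi(x)<\infty$ is a cone point.*

Thus a set of content $\eta r^d$ may be discarded at every scale, and no rate of flatness is required on it.

**Theorem C.** *Let $2\le q<\infty$ and let $\Phi$ be $(d,q)$-admissible. Then $X$ has martingale cotype $q$ if and only if, for every $E$, we have $J_q^\Phi<\infty$ at a.e. cone point. If $d<q$, one may replace $\beta^\Phi$ by $\beta_\infty$.*

**Theorem D.** *If $\Phi$ is not $(d,2)$-admissible, there is a $d$-dimensional Lipschitz graph in a $(d+1)$-dimensional subspace of $X$ on which $J_2^\Phi=\infty$ a.e.*

For example, in $L^a[0,1]$ with $1<a<\infty$, the optimal exponents in Theorems B and C are $s=\min(a,2)$ and $q=\max(a,2)$, for every $d$.

No theorem of [HV] is used. The stopping time in §3 follows ideas of David–Semmes and Léger, with a Reifenberg-type gluing. Trimmed oscillations go back to John and Strömberg. The comparison with a graph through Whitney cubes in §5 follows [BJ, V, HV].

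## 2. Preliminaries

### Quoted results

For a martingale $(M_k)$ write $D_k=M_{k+1}-M_k$. The space $X$ has *martingale type $s$*, respectively *martingale cotype $q$*, if all $X$-valued martingales satisfy
$$\sup_n\mathbb E\|M_n\|^s\le C\Big(\mathbb E\|M_0\|^s+\sum_k\mathbb E\|D_k\|^s\Big),\quad\text{respectively}\quad\sum_k\mathbb E\|D_k\|^q\le C\sup_n\mathbb E\|M_n\|^q .$$
Each property holds for $X$ if and only if it holds for a given closed subspace of finite codimension.

**(P)** (Pisier [P1], [P2, Ch. 10].) Martingale type $s>1$ implies reflexivity, so Lipschitz maps $\mathbb R^d\to X$ are then differentiable a.e. If martingale type $s$ fails, there is a dyadic martingale with $\sum\|D_k\|^s\in L^\infty$ that is unbounded with positive probability. If martingale cotype $q$ fails, there is a uniformly bounded dyadic martingale with $\sum\|D_k\|^q=\infty$ with positive probability.

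**(K)** (Kwapień [K].) A space of Rademacher type 2 and cotype 2 is isomorphic to a Hilbert space. In particular this holds for a space of martingale type 2 and cotype 2.

**(HN)** (Hytönen–Naor [HN]; the scalar case is Dorronsoro's theorem.) If $Y$ has martingale cotype $q$ and $f:\mathbb R^d\to Y$ is Lipschitz with compact support, then
$$\int_{\mathbb R^d}\int_0^\infty\inf_{A\text{ affine}}\int_{B(u,t)}\|f-A\|^q\ \frac{dt\,du}{t^{d+q+1}}<\infty .$$
For a cube $R$ of side $\ell(R)$, put $\Omega_f(R)=\inf_A\ell(R)^{-d-1}\int_R\|f-A\|$. By a cutoff and Hölder's inequality, every Lipschitz $f$ then satisfies $\sum_R\Omega_f(5R)^q|R|<\infty$, where $R$ runs over the dyadic cubes in any bounded set.

We also use Whitney's extension: a Lipschitz map from a subset of $\mathbb R^d$ to a Banach space extends to $\mathbb R^d$, with its constant multiplied by at most $C(d)$.

### Coordinates

Let $V\subset X$ have dimension $d$. By Auerbach's lemma and Hahn–Banach, $V$ has a basis of unit vectors $e_i$ with biorthogonal functionals $e_i^*\in X^*$ of norm one. Identify $V$ with $\mathbb R^d$ and write $|u|$ for the maximum norm. Put $\pi x=\sum e_i^*(x)e_i$, $Y=\ker\pi$ and $x'=x-\pi x$. Then
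$$|\pi x|\le\|x\|,\qquad\|u\|\le d|u|,\qquad\|x'\|\le(d+1)\operatorname{dist}(x,V).$$
The *graph* of $f:\mathbb R^d\to Y$ is the image of $\hat f(u)=u+f(u)$.

A subset $Z$ of a cube $Q\subset\mathbb R^d$ is *$\delta$-thick* if it does not lie within Euclidean distance $\delta\ell(Q)$ of a hyperplane. Subsets of measure at least $|Q|/4$ are $\delta$-thick for some $\delta=\delta(d)$.

**Lemma 1.** *Let $Z$ be $\delta$-thick in $Q$.*

*(i) Every affine $A:\mathbb R^d\to Y$ satisfies $\ell(Q)\|\nabla A\|+\sup_{5Q}\|A\|\le C_\delta\sup_Z\|A\|$.*

*(ii) There is $c_\delta>0$ with the following property. Suppose $\pi G=Z$, $\operatorname{diam}G\le D\ell(Q)$, and $G$ lies within $c_\delta\ell(Q)$ of a plane $L$. Then $L$ is the graph of an affine map $A$, and*
$$\|y'-A(\pi y)\|\le C_{\delta,D}\operatorname{dist}(y,L)\qquad(y\in X).$$

*Proof.* Choose $u_0,\dots,u_d\in Z$, each at distance at least $\delta\ell(Q)$ from the affine span of its predecessors. Then $|\det(u_i-u_0)|\ge(\delta\ell(Q))^d$, and Cramer's rule gives (i).

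For (ii), lift the $u_i$ to $G$ and move the lifts by at most $2c_\delta\ell(Q)$ into $L$. If $c_\delta$ is small, the determinant of the projections retains half its size. So $L$ is the graph of some $A$, and Cramer's rule gives $\|\nabla A\|\le C_{\delta,D}$. Hence $\|y'-A(\pi y)\|\le C\|y-z\|$ for all $z\in L$. ∎

### Comparing the coefficients

The definition of $\mathcal M$ gives
$$\mathcal M(A)\ge\mathcal H^d_\infty(A)\ge2^{-d}|\pi A|,\qquad \mathcal M(E\cap B\cap B(z,\rho))\ge c_1\rho^d\tag{2.1}$$
for $z\in E\cap B$ and $\rho<r$. Here $|\pi A|$ is outer Lebesgue measure. A single ball of radius $\max(1,c_1)^{1/d}r$ centred at $x$ is a good cover. Therefore
$$\mathcal M(E\cap B)\le Cr^d,\qquad\beta^\Phi\le C\beta_\infty\le C.\tag{2.2}$$

**Lemma 2.** *If $J_s^\Phi(x)<\infty$, then (1.1) holds. Hence (2) implies (3) in Theorem B.*

*Proof.* Choose $r_k\in(2^{-k},2^{1-k}]$ and $\lambda_k>\beta^\Phi(x,r_k)$ with $\sum\lambda_k^s<\infty$. By Chebyshev's inequality there are planes $L_k$ with
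$$\mathcal M\{y\in E\cap B(x,r_k):\operatorname{dist}(y,L_k)>t\lambda_kr_k\}\le r_k^d/\Phi(t)\qquad(t>0).$$
Taking $\Phi(t)=2^d/\eta$ gives $b(x,2^{-k})\le2t\lambda_k$.

Fix $0<\tau<1$. If some point of $E\cap B(x,r_k)$ is at distance at least $2\tau r_k$ from $L_k$, then (2.1) gives $c_1\tau^d\le1/\Phi(\tau/\lambda_k)$. This is false for large $k$. So $\beta_\infty(x,r_k)\to0$, and hence $\beta_\infty(x,r)\to0$. ∎

## 3. Summability produces cone points

In this section $X$ has martingale type $s\in(1,2]$. We prove that (1) implies (2) in Theorem B.

**Lemma 3.** *For finitely many cubes $R$ of a dyadic grid, let $h_R:\mathbb R^d\to X$ be supported in $3R$ and satisfy $\int h_R=0$, $\|h_R\|_\infty\le\gamma_R$ and $\operatorname{Lip}h_R\le\gamma_R/\ell(R)$. Then*
$$\Big\|\sum h_R\Big\|_{L^s}^s\le C\sum\gamma_R^s|R|.$$

*Proof.* Number the generations so that all the cubes have generation $k\ge0$. Let $H_k=\sum h_R$ and $B_k^s=\sum\gamma_R^s|R|$, both summed over generation $k$. Let $\mathbb E_j$ denote averaging over the cubes of generation $j$.

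For $j\ge k$, the Lipschitz bound and bounded overlap give $\|H_k-\mathbb E_jH_k\|_s\le C2^{k-j}B_k$.

Let $j\le k$ and let $P$ have generation $j$. Only cubes $R$ for which $3R$ meets both $P$ and its complement contribute to $\int_PH_k$. Their total volume is at most $C2^{j-k}|P|$. By Hölder's inequality,
$$\Big\|\int_PH_k\Big\|^s\le C(2^{j-k}|P|)^{s-1}\sum_{3R\cap P\ne\emptyset}\gamma_R^s|R|,$$
the sum being over generation $k$. Hence $\|\mathbb E_jH_k\|_s\le C2^{-(k-j)(1-1/s)}B_k$.

In both cases $\|(\mathbb E_{j+1}-\mathbb E_j)H_k\|_s\le C2^{-|j-k|(1-1/s)}B_k$. Apply the martingale type inequality to $(\mathbb E_j\sum_kH_k)_j$ on each cube of generation $0$. Summing over these cubes and using Young's convolution inequality gives the result. ∎

**Proposition 4.** *There is $\varepsilon=\varepsilon(d,s,X)>0$ with the following property. Let $0\in F\subset E\cap B(0,1)$, and suppose that every $x\in F$ satisfies*
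$$\beta_\infty(x,r)<\varepsilon\quad(r\le2^{m+1}),\qquad\sum_{k\ge-m-1}b(x,2^{-k})^s<\varepsilon^s.$$
*Then there is a Lipschitz graph $\Gamma$ with $\mathcal H^d_\infty(F\setminus\Gamma)<4^{-d}/2$.*

*Proof.* Choose a $d$-dimensional subspace $V$ such that $F$ lies within $2\varepsilon$ of $V$, and use its coordinates. Use the dyadic grid in which $Q_0=[-1,1)^d$ has generation $0$. Write $F_Q=F\cap\pi^{-1}Q$. When $F_Q\neq\emptyset$, put
$$\alpha_Q=\varepsilon\ell(Q)+\inf_{x\in F_Q}b(x,2^m\ell(Q))\le3\varepsilon .$$

**Step 1: a tree of cubes.** We construct a family $\mathcal T$ of subcubes of $Q_0$. Each $Q\in\mathcal T$ carries an affine map $A_Q$ and a set $N_Q$ such that
$$\|y'-A_Q(\pi y)\|\le\delta\ell(Q)\quad\text{on }F_{5Q},\tag{3.1}$$
$$\|y'-A_Q(\pi y)\|\le C\alpha_Q\ell(Q)\quad\text{on }F_{5Q}\setminus N_Q,\qquad\mathcal H^d_\infty(N_Q)\le2^{-d-2}\kappa|Q|.\tag{3.2}$$
The constant $\delta=\delta(d)\le1$ is fixed below. Call $Q\in\mathcal T$ *live* if $\operatorname{Lip}A_Q\le1$, and *steep* otherwise. Start with $Q_0\in\mathcal T$, $A_{Q_0}=0$ and $N_{Q_0}=\emptyset$.

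Let $Q$ be live. By (3.1),
$$\|y-z\|\le(d+1)|\pi y-\pi z|+2\delta\ell(Q)\qquad(y,z\in F_{5Q}).\tag{3.3}$$
Call a child $R$ of $Q$ *light* if $\mathcal H^d_\infty(F_R)\le\kappa|R|$. Put every other child in $\mathcal T$. For such a child we claim that
$$\mathcal H^d_\infty(N)\le\kappa|R|/2\quad\Longrightarrow\quad\pi(F_R\setminus N)\text{ is $\delta$-thick in }R.\tag{3.4}$$
Otherwise this projection is covered by $C\delta^{1-d}$ cubes of side $\delta\ell(R)$, and (3.3) gives $\mathcal H^d_\infty(F_R\setminus N)\le C(d)\delta|R|$. Fixing $\delta$ with $C(d)\delta\le\kappa/2$ makes $R$ light, a contradiction.

Choose $x\in F_R$ with $b(x,2^m\ell(R))<\alpha_R$. By (3.3) and the choice of $m$, we have $F_{5R}\subset B(x,2^m\ell(R))$. The definition of $b$ supplies a plane and an exceptional set $N_R$ of content at most $\eta2^{md}|R|=2^{-d-2}\kappa|R|$. By (3.4) and Lemma 1(ii), for small $\varepsilon$ this plane is the graph of a map $A_R$ satisfying (3.2).

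In the same way, the bound on $\beta_\infty$ supplies an affine $A^*$ with $\|y'-A^*(\pi y)\|\le C\varepsilon\ell(R)$ on all of $F_{5R}$. Lemma 1(i), applied on $\pi(F_R\setminus N_R)$, gives $\|A^*-A_R\|\le C\varepsilon\ell(R)$ on $5R$. So (3.1) holds for $R$ if $\varepsilon$ is small. The constants here depend only on $d$, and not on the generation. Light and steep cubes are not subdivided.

We record two consequences. Suppose $R,P\in\mathcal T$, $R\ne Q_0$, $\ell(P)\in\{\ell(R),2\ell(R)\}$ and $R\subset5P$. Applying (3.4) with $N=N_R\cup N_P$, and then Lemma 1(i), gives
$$\sup_{5R}\|A_R-A_P\|+\ell(R)\|\nabla A_R-\nabla A_P\|\le C(\alpha_R+\alpha_P)\ell(R).\tag{3.5}$$
Next, take any finite chain of nested cubes in $\mathcal T$. A point of $F$ above the smallest one competes in all the infima defining their $\alpha_Q$. Thus $\sum_{\mathcal T}\alpha_Q^s1_Q\le C\varepsilon^s$, and
$$\sum_{Q\in\mathcal T}\alpha_Q^s|Q|\le C\varepsilon^s.\tag{3.6}$$

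**Step 2: steep cubes are rare.** Let $\mathcal T_k$ be generation $k$ of $\mathcal T$. Take smooth functions $\phi_Q\ge0$, $Q\in\mathcal T_k$, supported in the interior of $3Q$, such that $\|\nabla^i\phi_Q\|\le C\ell(Q)^{-i}$ for $i\le2$ and $\sum\phi_Q=1$ on $\bigcup_{\mathcal T_k}2Q$. For instance, enumerate $\mathcal T_k$, take bumps $\theta_i$ equal to $1$ on $2Q_i$, and put $\phi_{Q_i}=\theta_i\prod_{j<i}(1-\theta_j)$. Define
$$f_0=0,\qquad f_{k+1}=f_k+\sum_{R\in\mathcal T_{k+1}}g_R,\qquad g_R=\phi_R(A_R-f_k).$$
Then $f_k=\sum_{P\in\mathcal T_k}\phi_PA_P$ on $\bigcup_{\mathcal T_k}2Q$. This union contains $3R$ for each $R\in\mathcal T_{k+1}$, so
$$g_R=\sum_{P\in\mathcal T_k}\phi_R\phi_P(A_R-A_P).$$
By (3.5), $\|\nabla^ig_R\|\le C\gamma_R\ell(R)^{1-i}$ for $i=0,1,2$, where
$$\gamma_R=\alpha_R+\sum_{P\in\mathcal T_k,\ R\subset5P}\alpha_P\le C\varepsilon.$$
Apply Lemma 3 to the partial derivatives of the $g_R$ and use (3.6). This gives $\int\|\nabla f_n\|^s\le C\varepsilon^s$ for every $n$.

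Let $R\in\mathcal T_k$ be steep and $n\ge k$. By (3.5) and the bounds for the $g$'s, $\|f_n-A_R\|\le C\varepsilon\ell(R)$ on $R$. Integrating along coordinate lines shows that the mean of $\nabla f_n$ on $R$ is within $C\varepsilon$ of $\nabla A_R$. Hence $\int_R\|\nabla f_n\|^s\ge2^{-s}|R|$. The steep cubes are disjoint, so letting $n\to\infty$ gives
$$\sum_{R\text{ steep}}|R|\le C\varepsilon^s .$$

**Step 3: conclusion.** By (3.3) for their parents, the part of $F$ above steep cubes has content at most $C\varepsilon^s$. The light cubes are disjoint, so the part above them has content at most $\kappa2^d=4^{-d}/4$.

For any remaining point $y$, all subcubes of $Q_0$ containing $\pi y$ are live. By (3.3), any two remaining points satisfy $\|y-z\|\le(d+5)|\pi y-\pi z|$. They therefore all lie on one Lipschitz graph. Taking $\varepsilon$ small finishes the proof. ∎

**Proof of (1)⇒(2) in Theorem B.** Let $G_n$ be the set of $x\in E$ such that $\beta_\infty(x,r)<\varepsilon$ for $r\le2^{-n}$ and $\sum_{k\ge n}b(x,2^{-k})^s<\varepsilon^s$. These sets cover all points satisfying (1.1).

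Let $B$ be centred on $G_n$, with dyadic radius $\rho\le2^{-n-m-1}$. Rescale and apply Proposition 4. After recentring and rounding radii, $G_n\cap B$ is covered by one Lipschitz graph and by balls centred on $G_n$ with dyadic radii $\rho_i$ satisfying $\sum\rho_i^d\le\rho^d/2$. Iterate inside these balls. By separability, $G_n$ is covered by countably many Lipschitz graphs and a null set.

Let $\Gamma$ be one of these, the graph of $f$, and let $Z=\pi(E\cap\Gamma)$. For a.e. $x=\hat f(u)\in E\cap\Gamma$, the point $u$ is a density point of $\overline Z$ and, by (P), a point of differentiability of $f$. Suppose also that $\beta_\infty(x,r)\to0$.

Let $Q$ be the cube of side $cr$ centred at $u$, with $c$ fixed so that $\hat f(Q)\subset B(x,r)$. For small $r$, the set $Z\cap Q$ is uniformly thick. Lemma 1(ii) gives affine maps $A_r$ with $\|y'-A_r(\pi y)\|=o(r)$ uniformly on $E\cap B(x,r)$. By Lemma 1(i), $A_r$ differs by $o(r)$ on $\pi B(x,r)$ from the first-order Taylor polynomial of $f$ at $u$. Thus $x$ is a cone point of $E$. ∎

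## 4. A dyadic Orlicz inequality

For a function $v$ on a cube $P$, put
$$\|v\|_{\Phi,P}=\inf\Big\{\lambda>0:\int_P\Phi(|v|/\lambda)\le|P|\Big\}.$$
This functional is monotone and homogeneous. We never use a triangle inequality for it.

Admissibility is unchanged when $\Phi$ is multiplied by a positive constant. Put $T_j=\Phi^{-1}(2^{jd})$. When $d>q$, admissibility is equivalent to
$$\sum_{j\ge0}2^{j(d-q)}T_j^{-q}<\infty.\tag{4.1}$$
To see this, write $T_j^{-q}=q\int_{T_j}^\infty t^{-q-1}dt$ and sum the geometric series under the integral.

**Proposition 5.** *Let $\Phi$ be $(d,q)$-admissible. Given numbers $c_R\ge0$ indexed by dyadic cubes, put*
$$v_P=\sum_{R\subset P}c_R\frac{\ell(R)}{\ell(P)}1_R.$$
*Then*
$$\sum_P\|v_P\|_{\Phi,P}^q|P|\le C\sum_Rc_R^q|R|.$$
*If $d<q$, the same holds with $\sup_Pv_P$ in place of $\|v_P\|_{\Phi,P}$.*

*Proof.* Put $\zeta_R=c_R|R|^{1/q}$ and $\sigma=d/q-1$. We may assume $\Sigma=\sum\zeta_R^q<\infty$. Let $\mathcal D_j(P)$ be the descendants of $P$ that are $j$ generations down, and set
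$$z_j=z_j(P)=\Big(\sum_{R\in\mathcal D_j(P)}\zeta_R^q\Big)^{1/q},\qquad h_j=2^{j\sigma}\sum_{R\in\mathcal D_j(P)}\zeta_R1_R .$$
Then $w_P:=|P|^{1/q}v_P=\sum_{j\ge0}h_j$. We must prove $\sum_P\|w_P\|^q_{\Phi,P}\le C\Sigma$. Let $\mathbb P$ be normalised Lebesgue measure on $P$. We have
$$\sup h_j\le2^{j\sigma}z_j,\qquad\|h_j\|_{L^q(\mathbb P)}=2^{-j}z_j,\qquad\sum_Pz_j(P)^q=\Sigma.\tag{4.2}$$

**Case $d<q$.** Here $\sigma<0$ and $\sup w_P\le\sum_j2^{j\sigma}z_j(P)$. Minkowski's inequality finishes the proof.

**Case $d=q$.** Here $\sigma=0$. A *chain* is a finite sequence of cubes, each a child of the previous one. Let $\mu_P$ be the supremum of the averages of $\zeta$ over chains starting at $P$. We claim that
$$\#\{P:\mu_P>\lambda\}\le\frac2\lambda\sum_R\zeta_R.$$
Take finitely many such $P$, each with a chain of average greater than $\lambda$. Select disjoint chains greedily, longest first. Every original chain meets a selected chain $I$ that is at least as long. Its first cube therefore belongs to $I$ or is one of the $\#I$ ancestors immediately above $I$. So the number of cubes $P$ is at most $2\sum\#I\le2\lambda^{-1}\sum\zeta_R$, as claimed.

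Marcinkiewicz interpolation with the trivial $\ell^\infty$ bound gives $\sum\mu_P^q\le C\Sigma$. By (4.2), the numbers $\nu_P=\sup_j2^{-j/2}z_j(P)$ also satisfy $\sum\nu_P^q\le C\Sigma$.

Put $\lambda_P=\mu_P+\nu_P$. We have $\sum_{j<k}h_j\le k\mu_P$ and $\|\sum_{j\ge k}h_j\|_{L^1(\mathbb P)}\le4\cdot2^{-k/2}\nu_P$. Hence $\mathbb P(w_P>(k+1)\lambda_P)\le4\cdot2^{-k/2}$. If $\lambda_P>0$, it follows that
$$\int\Phi\Big(\frac{w_P}{N\lambda_P}\Big)d\mathbb P\le\Phi\Big(\frac1N\Big)+4\sum_{k\ge0}2^{-k/2}\Phi\Big(\frac{k+2}N\Big).$$
Since $\Phi(t)\le Ce^{Ct}$, the right side tends to $0$ as $N\to\infty$. Thus $\|w_P\|_{\Phi,P}\le N\lambda_P$ for some $N=N(\Phi)$.

**Case $d>q$.** By (4.1), the sequence $2^{j\sigma}/T_j$ belongs to $\ell^q$. Put $\tau=\frac12\min(\sigma,1)$ and
$$a_j=\sum_{i\ge0}2^{-\tau|i-j|}\,2^{i\sigma}/T_i .$$
Then $a\in\ell^q$, $2^{j\sigma}/a_j\le T_j$, and $a_k/a_j\le2^{\tau|j-k|}$. Set $\lambda_P^q=\sum_j(a_jz_j)^q$, so that $\sum_P\lambda_P^q\le C\Sigma$.

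Fix $P$ and normalise so that $\lambda_P=1$. By (4.2),
$$\sum_{j\le k}h_j\le\sum_{j\le k}\frac{2^{j\sigma}}{a_j}\le C\frac{2^{k\sigma}}{a_k}\le CT_k .$$
Put $g_k=\sum_{j>k}2^{-(j-k)/2}a_jz_j$. Young's inequality gives $\sum g_k^q\le3^q$. Also
$$\Big\|\sum_{j>k}h_j\Big\|_{L^q(\mathbb P)}\le\frac{2^{-k}}{a_k}g_k\le T_k2^{-kd/q}g_k .$$
With $C'=C+1$ we obtain $\mathbb P(w_P>C'T_k)\le2^{-kd}g_k^q$. Consequently
$$\int\Phi(w_P/C')\,d\mathbb P\le\Phi(T_0)+\sum_k\Phi(T_{k+1})2^{-kd}g_k^q\le1+2^d3^q .$$
The last constant does not depend on $\Phi$. Running the argument for the admissible gauge $(1+2^d3^q)\Phi$ therefore gives the required estimate. ∎

## 5. Summability at cone points

Assume that $X$ has martingale cotype $q$ and that $\Phi$ is $(d,q)$-admissible. We prove the direct part of Theorem C.

Fix a small $\varepsilon_1=\varepsilon_1(d)\le1/8$. Approximate tangent spaces by members of a countable dense family of $d$-dimensional subspaces. This covers the cone points by countably many sets $K\subset E$, each with its own coordinates and its own $r_0\le1$, such that $\operatorname{diam}K<r_0$ and
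$$\|(y-z)'\|\le\varepsilon_1|\pi(y-z)|\qquad(z\in K,\ y\in E\cap B(z,2r_0)).\tag{5.1}$$
Fix one such $K$ and put $Z=\pi K$. If $\varepsilon_1$ is small enough, $K$ lies on the graph of a $\frac18$-Lipschitz map $f:\mathbb R^d\to Y$.

Let $x\in K$, $r<r_0$ and $B=B(x,r)$. By (5.1),
$$\|y-\hat f(\pi y)\|\le\tfrac14\operatorname{dist}(\pi y,Z)\qquad(y\in E\cap B).\tag{5.2}$$
Let $Q\ni\pi x$ be the dyadic cube with $r\le\ell(Q)<2r$, so that $\pi B\subset3Q$.

**Lemma 6.** *Let $L$ be the graph of an affine map $A$, and put $U(u)=\|f(u)-A(u)\|+\operatorname{dist}(u,Z)$. There is $C_0=C_0(d,c_1)$ such that, for all $t>0$,*
$$\mathcal M\{y\in E\cap B:\operatorname{dist}(y,L)>C_0t\}\le C_0\,|\{u\in3Q:U(u)>t\}| .$$

*Proof.* Let $O$ be the set on the right. Put $\xi=1/(8d)$ and $\theta=\xi^d/2$. If $|O|\ge\theta|Q|$, use (2.2). So assume $|O|<\theta|Q|$.

If $t\ge\ell(Q)$, pick $u\in Q\setminus O$. Then $B$ lies within $Ct$ of $\hat f(u)$, which lies within $t$ of $L$, and the set on the left is empty. So assume also $t<\ell(Q)$.

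*The cover.* Subdivide the $3^d$ dyadic cubes forming $3Q$, stopping at $R$ as soon as
$$\ell(R)\le t\quad\text{or}\quad|O\cap3R|\ge\theta|R|.$$
This gives a finite partition $\mathcal P$ of $3Q$ with $t/2<\ell(R)<\ell(Q)$. The parent of $R\in\mathcal P$ did not stop, so $R$ contains a point $u_R\notin O$. By (5.2), the set $E_R=E\cap B\cap\pi^{-1}R$ lies within $(d+1)\ell(R)$ of $\hat f(u_R)$.

For each nonempty $E_R$, take a ball $B_R$ centred on $E_R$ with radius $\Lambda\ell(R)$, where $\Lambda\ge2d+3$. Then $E_R\subset B_R$. To check that this cover is good, fix $z\in E\cap B$ and $\rho<r$.

*Upper bound.* If $B_R$ has radius at most $\rho$ and meets $B(z,\rho)$, then $R$ lies within $3\rho$ of $\pi z$. The cubes are disjoint, so these balls contribute at most $(6\Lambda\rho)^d$.

*Lower bound.* Let $R_0\in\mathcal P$ contain $\pi z$. If $\ell(R_0)\ge\xi\rho/2$, then $B_{R_0}$ alone contributes at least $(\Lambda\xi\rho/2)^d$. Suppose instead that $\ell(R_0)<\xi\rho/2$, so that $t<\xi\rho$. Put
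$$w=z+\frac\rho{2r}(x-z),\qquad D=\{u:|u-\pi w|\le\xi\rho\}.$$
Then $B(w,\rho/2)\subset B\cap B(z,\rho)$, and hence $D\subset3Q$. By (5.1), $\|(w-z)'\|\le\rho/16$. If $y\in K$ and $|\pi y-\pi w|\le2\xi\rho$, then (5.1) gives
$$\|y-w\|\le2d\xi\rho+\tfrac18(2\xi\rho+\rho/2)+\rho/16<\rho/2.\tag{5.3}$$

The ancestor $P$ of $R_0$ with $\rho\le\ell(P)<2\rho$ did not stop, and $D\subset3P$. Thus $|D\cap O|\le\theta(2\rho)^d=|D|/2$.

For each $u\in D\setminus O$ there is $y\in K$ with $|\pi y-u|<\min(2t,\xi\rho)$. By (5.3), $y\in E\cap B\cap B(z,\rho)$. If $R\in\mathcal P$ contains $\pi y$, then $B_R$ is counted in the lower sum, and $u\in9R$. So the counted cubes have total volume at least $9^{-d}|D|/2$.

In both cases the lower sum is at least $c(d)\Lambda^d\rho^d$. Taking $\Lambda=C(d)\max(1,c_1)^{1/d}$ makes the cover good, by our convention on $c_2$.

*The estimate.* If $\ell(R)\le t$, then $B_R$ lies within $(\Lambda+d+2)t$ of $L$. For large $C_0$ it misses the set on the left. On every other $R\in\mathcal P$, the uncentred maximal function of $1_O$ over cubes is at least $3^{-d}\theta$. By the weak type $(1,1)$ inequality, these cubes have total volume at most $C|O|$. ∎

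Let $\mathcal W$ be the family of maximal dyadic cubes $R$ with $5R\cap Z=\emptyset$. Put
$$c_R=\Omega_f(5R)+1_{\mathcal W}(R)$$
if $\ell(R)\le1$ and $\operatorname{dist}(R,Z)\le2$, and $c_R=0$ otherwise. By (HN) and the disjointness of $\mathcal W$, we have $\sum c_R^q|R|<\infty$.

Choose affine maps $A$ and $A_R$ that minimise the $L^1$ distance to $f$, up to a factor $2$, on $3Q$ and on $R$ respectively. Let $P$ be one of the $3^d$ cubes forming $3Q$, so that $3Q\subset5P$. The supremum of the norm of an affine map on a cube is at most $C$ times its mean. Hence
$$\sup_P\|A-A_P\|\le Cc_P\ell(P),\qquad\sup_{R'}\|A_R-A_{R'}\|\le Cc_R\ell(R)$$
whenever $R'$ is a child of $R\subset P$. Also $A_R(u)\to f(u)$ as $R$ shrinks to $u$. Telescoping gives $\|f-A\|\le C\ell(P)v_P$ on $P$.

If $u\in P$ and $\operatorname{dist}(u,Z)>0$, then $u$ lies in some $W\in\mathcal W$, and $\operatorname{dist}(u,Z)\le6\ell(W)$. Moreover $W\subset P$, because $5P$ meets $Z$. Therefore
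$$U\le C\ell(P)v_P\quad\text{on }P.$$

Integrating Lemma 6 gives, for every $\mu>0$,
$$\int_{E\cap B}\Phi\Big(\frac{\operatorname{dist}(y,L)}{C_0\mu}\Big)d\mathcal M\le C_0\int_{3Q}\Phi(U/\mu).$$
With $\Phi_1=6^dC_0\Phi$, it follows that $\beta^\Phi(x,r)\le C\max_P\|v_P\|_{\Phi_1,P}$. Thus
$$\int_0^{r_0}\beta^\Phi(x,r)^q\frac{dr}r\le C\sum_{P\text{ dyadic}}\|v_P\|_{\Phi_1,P}^q\,1_{3P}(\pi x).$$
By Proposition 5, the right side is an integrable function of $\pi x\in\mathbb R^d$, so it is finite a.e. The Lipschitz map $\hat f$ preserves null sets. Together with (2.2), this gives $J_q^\Phi<\infty$ a.e. on $K$.

If $d<q$, use $\operatorname{dist}(y,L)\le U(\pi y)$, which follows from (5.2), and the supremum version of Proposition 5. This gives the same conclusion for $\beta_\infty$. ∎

## 6. The converses

Fix coordinates $X=\mathbb R^d\oplus Y$ and put $\Psi=2^{-(m+2)d}\Phi$. For a continuous $f$, scalar or $Y$-valued, and a dyadic cube $Q\subset[0,1]^d$, define
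$$\omega_f(Q)=\ell(Q)^{-1}\inf_{A\text{ affine}}\big\|\,\|f-A\|\,\big\|_{\Psi,Q}.$$

**Lemma 7.** *Let $E$ be the graph of a $1$-Lipschitz map $f:[0,1]^d\to Y$. If $\sum_{Q\ni u}\omega_f(Q)^q=\infty$, then $J_q^\Phi(\hat f(u))=\infty$.*

*Proof.* Let $Q\ni u$ and $2^m\le r/\ell(Q)<2^{m+1}$. Then $\hat f(Q)\subset B(\hat f(u),r)$. If $\beta^\Phi(\hat f(u),r)<\lambda$, then (2.1) gives a plane $L$ with $\|\operatorname{dist}(\hat f,L)\|_{\Psi,Q}\le\lambda r$.

On at least half of $Q$, this distance is at most $\Psi^{-1}(2)\lambda r$. If $\lambda$ is below a fixed constant, Lemma 1(ii) applies and gives $\omega_f(Q)\le C\lambda$. Hence $\beta^\Phi(\hat f(u),r)\ge c\min(1,\omega_f(Q))$, and the lemma follows. ∎

### 6.1. Proof of Theorem D

Here $d\ge2$ and $\Psi$ is not $(d,2)$-admissible. In this subsection $T_j=\Psi^{-1}(2^{jd})$, and gradients carry the Euclidean norm. Put $Sf=\sum_Q\omega_f(Q)^21_Q$. Let $\mathcal A$ be the vector space of real Lipschitz functions on $[0,1]^d$ that vanish on the boundary and are locally affine off a closed null set.

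**Step 1: failure of the energy inequality.** We show that
$$\sup_{0\neq\psi\in\mathcal A}\frac{\int S\psi}{\int|\nabla\psi|^2}=\infty.\tag{6.1}$$

Let $a$ be a constant. Suppose that $|\psi-a|\le H_0$ on half of $Q$, and that $\psi-a\ge H$ on a subset of relative measure $\theta$. Then
$$H\le CH_0+C\,\omega_\psi(Q)\,\ell(Q)\,\Psi^{-1}(4/\theta).\tag{6.2}$$
Indeed, let $\|\psi-A\|_{\Psi,Q}<\lambda$. By Chebyshev's inequality, $|A-a|\le H_0+\lambda\Psi^{-1}(4)$ on a quarter of $Q$. By Lemma 1(i), the same bound holds on all of $Q$ up to a constant. Also, $|\psi-A|\le\lambda\Psi^{-1}(4/\theta)$ at some point of the given subset. This proves (6.2).

Let $u_0$ be the centre of the unit cube, and let $Q_k=u_0+[0,2^{-k})^d$ for $k\ge1$.

If $d\ge3$, take $\psi(u)=(1-2^n|u-u_0|)_+$. Its energy $\int|\nabla\psi|^2$ equals $C2^{n(2-d)}$. For $1\le k<n$, apply (6.2) on $Q_k$ with $a=H_0=0$, $H=1/2$ and the subset $Q_{n+1}$. This gives $\omega_\psi(Q_k)\ge c2^k/T_{n+2-k}$. The quotient in (6.1) is therefore at least
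$$c\sum_{j=3}^{n+1}2^{j(d-2)}T_j^{-2},$$
which is unbounded by (4.1).

If $d=2$, we use a piecewise affine version of Moser's logarithm. Let $\psi(u)=h(|u-u_0|)$, where $h(2^{-i})=i-1$ for $1\le i\le2j$, and $h$ is linear between these points and constant on $[0,2^{-2j}]$. The energy is at most $Cj$.

For $1\le k\le j$, apply (6.2) on $Q_k$ with $a=k-1$, $H_0=1$, $H=j$ and the subset $Q_{k+j}$. For large $j$ this gives $\omega_\psi(Q_k)\ell(Q_k)\ge cj/T_{j+1}$. So the quotient is at least $c(j/T_{j+1})^2$. If this were bounded, we would have $\Psi(c'j)\le4^{j+1}$ for all large $j$, and $\Psi$ would be admissible. This proves (6.1).

**Step 2: from (6.1) to divergence a.e.** The argument is in the spirit of the Baire category method for differential inclusions.

First, $f\mapsto\omega_f(Q)$ is lower semicontinuous under uniform convergence. Indeed, suppose $f_k\to f$ and $\|f_k-A_k\|_{\Psi,Q}<\lambda$. By Chebyshev's inequality and Lemma 1(i), the $A_k$ are bounded. Any subsequential limit $A$ satisfies $\|f-A\|_{\Psi,Q}\le\lambda$.

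Let $\overline{\mathcal A}$ be the completion of $\mathcal A$ in the norm $\|\nabla f\|_\infty$. By lower semicontinuity and Fatou's lemma, the sets
$$\mathcal O_n=\{f\in\overline{\mathcal A}:|\{Sf>n\}|>1-3/n\}$$
are open. We show that they are dense.

Fix $f\in\mathcal A$ and $0<\varepsilon\le1/n$, and put $\Lambda=2n/\varepsilon^3$. There is $\psi\in\mathcal A$ with $|\nabla\psi|\le\varepsilon$ and
$$\gamma:=\varepsilon\int\min(S\psi,n)-\Lambda\int|\nabla\psi|^2>0.$$
To find it, take a function whose quotient in (6.1) exceeds $\Lambda/\varepsilon$, and multiply it by a sufficiently small constant. Homogeneity and monotone convergence give the inequality.

On the set $\{g\in\mathcal A:|\nabla g|\le2\varepsilon\}$, consider
$$I(g)=\int\min(S(f+g),2n)-\Lambda\int|\nabla g|^2 .$$
Since $I\le2n$ and $I(0)\ge0$, we can choose $g$ with $I(g)\ge0$ and $I(g)>\sup I-\gamma$. Then $\int|\nabla g|^2\le\varepsilon^3$, so $|\{|\nabla g|>\varepsilon\}|\le\varepsilon$. We claim that
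$$W=\{|\nabla g|\le\varepsilon,\ S(f+g)\le n\}$$
has measure less than $\varepsilon$.

Select the dyadic cubes $R=u_R+[0,2^{-k})^d$ on which $f$ and $g$ are affine and $|\nabla g|\le\varepsilon$. Obtain $g_k$ from $g$ by adding $2^{-k}\psi(2^k(u-u_R))$ on each selected cube. Then $g_k$ is a competitor for $I$, and $g_k\to g$ uniformly. The cross terms integrate to zero on each selected cube, so
$$\int|\nabla g_k|^2\le\int|\nabla g|^2+\int|\nabla\psi|^2.$$

Let $H_k(u)=\min(S\psi(2^k(u-u_R)),n)$ on selected cubes, and $H_k=0$ elsewhere. Almost every point of $W$ lies in a selected cube for all large $k$. Rescaled bounded periodic functions converge weakly to their mean. Hence
$$\int_WH_k\to|W|\int\min(S\psi,n).$$

Let $S_l$ be the part of $S$ coming from generations at most $l$. For $k>l$ we have $S(f+g_k)\ge S_l(f+g_k)+H_k$, because $f+g$ is affine on selected cubes. By lower semicontinuity on the finitely many cubes in $S_l$,
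$$\min(S(f+g_k),2n)\ge\min(S_l(f+g),2n)+1_WH_k-o(1)$$
uniformly as $k\to\infty$. Integrate, let $k\to\infty$, and then let $l\to\infty$. If $|W|\ge\varepsilon$, we obtain $\liminf I(g_k)\ge I(g)+\gamma>\sup I$, which is absurd. This proves the claim.

Thus $|\{S(f+g)\le n\}|<2\varepsilon$, so $f+g\in\mathcal O_n$, and $\mathcal O_n$ is dense. Baire's theorem now gives a Lipschitz $f$ with $Sf=\infty$ a.e. After multiplication by a constant, $f$ is $1$-Lipschitz.

Let $y_0\in Y$ be a unit vector. Applying a norming functional shows that $\omega_{fy_0}\ge\omega_f$. By Lemma 7, the graph of $fy_0$ proves Theorem D. ∎

### 6.2. Necessity of martingale cotype

In this subsection and the next, $(M_k)$ is a $Y$-valued dyadic martingale on $[0,1)$, extended periodically, with $M_0=0$ and $\|D_k\|\le2$. We use the classical Takagi-type construction
$$h_k(t)=\int_0^tD_k,\qquad h=\sum_kh_k,\qquad f(u)=h(u_1).\tag{6.3}$$
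On each dyadic interval of length $2^{-k}$, the function $h_k$ is a tent vanishing at the endpoints, and $\sum_{i<k}h_i$ is affine with slope $M_k$. Also $\|h_k\|_\infty\le2^{-k}$.

Suppose that $X$, and hence $Y$, fails martingale cotype $q$. Take the martingale given by (P), normalised to start at $0$ and to be bounded by $1$. For each $n\ge1$, multiply it by $2^{-n}$. Truncate at a deterministic time so that $\sum\|D_k\|^q>1$ with probability at least some $c>0$ independent of $n$.

Run these blocks successively, using fresh binary digits for each. The resulting martingale is bounded by $1$ and converges uniformly. By the second Borel–Cantelli lemma, $\sum\|D_k\|^q=\infty$ a.e. Finally, insert zero increments so that the original increments occur at times $k_n$ with $k_{n+1}\ge k_n+n$.

Now $h=\int M_\infty$ is $1$-Lipschitz and, as a Bochner integral, differentiable a.e. So a.e. point of the graph of $f$ over $[0,1]^d$ is a cone point.

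On a cube $Q\ni u$ of generation $k=k_n$, the function $f$ equals an affine map plus $h_k(u_1)$, up to an error of at most $2^{1-n}\ell(Q)$. If $\omega_f(Q)<\lambda$, Chebyshev's inequality gives an affine $A$ with
$$\|h_k-A\|\le C(\lambda+2^{-n})\ell(Q)$$
on three quarters of $Q$. This set meets each of the two halves of $Q$ on which $h_k$ is affine in measure at least $|Q|/4$. Apply Lemma 1(i) to both affine pieces and subtract their slopes. We get
$$\|D_{k_n}(u_1)\|\le C(\omega_f(Q)+2^{-n}).$$
Thus $\sum_{Q\ni u}\omega_f(Q)^q=\infty$ for a.e. $u$. By Lemma 7, $J_q^\Phi=\infty$ a.e. on the graph. This completes the proof of Theorem C. ∎

### 6.3. Necessity of martingale type

Suppose that $X$, and hence $Y$, fails martingale type $s$. By (P), choose $(M_k)$ with $M_0=0$ and $\sum\|D_k\|^s\le1$ that is unbounded on a set of positive measure. Let $E$ be the graph of the continuous function $f$ in (6.3).

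*The integral is finite.* For a dyadic interval $I$, put $O_g(I)=|I|^{-1}\inf_A\sup_{3I}\|g-A\|$, the infimum being over affine maps. This is a seminorm in $g$. We have
$$\sum_{I\subset[0,1),\ |I|=2^{-j}}O_{h_k}(I)^s|I|\le C2^{-|j-k|(s-1)}\|D_k\|_{L^s}^s .$$
For $j\le k$, take $A=0$ and bound the $s$-th power of the supremum by the sum of the $s$-th powers of the heights of the tents in $3I$. For $j>k$, only boundedly many $I$ per corner of $h_k$ contribute, and for each of them $O_{h_k}(I)$ is bounded by a constant times the nearby slopes. This gives the factor $2^{k-j}\le2^{-(j-k)(s-1)}$.

Minkowski's and Young's inequalities now give $\sum_{I\subset[0,1)}O_h(I)^s|I|<\infty$. If $u_1\in I$ and $|I|/2<r\le|I|$, then $\beta_\infty(\hat f(u),r)\le2O_h(I)$. By (2.2), $J_s^\Phi(\hat f(u))<\infty$ for Lebesgue-a.e. $u$.

*Many points are not cone points.* Suppose that $\hat f(u)$ is a cone point and that $\sup_k\|M_k(t)\|=\infty$, where $t=u_1$. The tangent space contains $e_2,\dots,e_d$. So it is spanned by these vectors and a unit vector $v\in\mathbb Re_1\oplus Y$.

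Let $t_k$ be an endpoint farthest from $t$ of the dyadic interval of length $2^{-k}$ containing $t$. Then
$$w_k:=e_1+\frac{h(t_k)-h(t)}{t_k-t}=e_1+M_k(t)+O(1).$$
The cone condition gives scalars $\tau_k$ with $w_k=\tau_kv+o(\|w_k\|)$.

The first coordinate of $w_k$ is $1$. Along a subsequence $\|w_k\|\to\infty$, so the first coordinate of $v$ vanishes. It follows that $1=o(\|w_k\|)$ along the whole sequence, so $|\tau_k|\to\infty$. Fix a countable separating family in $X^*$. For a member $\varphi$ with $\varphi(v)\ne0$, we get $|\varphi(M_k(t))|\to\infty$.

For each fixed $\varphi$ this event is null. Indeed, a real martingale with bounded increments almost surely either converges or oscillates between $-\infty$ and $+\infty$. In the latter case it visits a fixed bounded interval infinitely often.

So, for a set of $u$ of positive measure, $J_s^\Phi(\hat f(u))<\infty$ but $\hat f(u)$ is not a cone point. By (2.1), these points form a set that is not $\mathcal H^d$-null. This proves (3)⇒(1) and completes Theorem B. ∎

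### 6.4. Proof of Theorem A

A space isomorphic to a Hilbert space has martingale type 2 and cotype 2. So (2) implies (1) by Theorems B and C.

Conversely, assume (1). By Rademacher's theorem, a.e. point of the graph in Theorem D is a cone point. Hence $\Phi$ must be $(d,2)$-admissible. Theorems B and C then show that $X$ has martingale type 2 and cotype 2. By (K), $X$ is isomorphic to a Hilbert space. ∎
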